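\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mass}[1]{\mathcal{M}(#1)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniqueness in multi-marginal partial transport]{A sharp uniqueness criterion for multi-marginal optimal partial transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitagawa and Pass proved that the multi-marginal optimal partial transport problem in $\R^n$, and the associated partial barycenter problem, have unique solutions when all $N$ marginals are absolutely continuous and the transported mass is at least their common mass. We determine how much of the absolute continuity is needed. One absolutely continuous marginal suffices if the dimensions of the singular parts of the others add up to at most $n-1$, and uniqueness can fail for every choice of dimensions with a larger sum. In particular, when $n\geq2$ the number of absolutely continuous marginals needed in general is exactly $N-1$, whereas one is enough in classical multi-marginal transport. We also prove strict convexity of the optimal cost in the transported mass, and extend the uniqueness results to general costs, including all powers $p>1$ of the distance.
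\end{abstract}
\maketitle

\section{Introduction}
In what follows a measure is a finite positive Borel measure, unless it is called signed. We impose no moment conditions. The total mass of $\mu$ is $\mass{\mu}$, the largest measure dominated by both $\mu$ and $\mu'$ is $\mu\wedge\mu'$, and $\HH^\ell$ is $\ell$-dimensional Hausdorff measure. Absolute continuity refers to Lebesgue measure.

Fix $N\geq 2$ and nonzero measures $\mu_1,\dots,\mu_N$ on $\R^n$, and put
\[
\mu_\wedge:=\mu_1\wedge\dots\wedge\mu_N,\qquad \bar m:=\min_j\mass{\mu_j}.
\]
For $x=(x_1,\dots,x_N)\in(\R^n)^N$ let $\pi_j(x):=x_j$ and
\[
A(x):=\frac1N\sum_{j=1}^Nx_j,\qquad c(x):=\sum_{j=1}^N|x_j-A(x)|^2=\frac1N\sum_{i<j}|x_i-x_j|^2 .
\]
Given $0\leq m\leq\bar m$, the \emph{multi-marginal optimal partial transport problem} is
\begin{equation}\label{MM}\tag{$\mathrm{MM}_m$}
C(m):=\inf\Big\{\int c\,d\sigma:\ \mass{\sigma}=m,\ (\pi_j)_\#\sigma\leq\mu_j\text{ for all }j\Big\}.
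\end{equation}
The \emph{partial barycenter problem} is
\begin{equation}\label{BC}\tag{$\mathrm{BC}_m$}
\inf\Big\{\sum_{j=1}^N\mathcal T(\mu_j,\nu):\ \mass{\nu}=m\Big\},
\end{equation}
where $\mathcal T(\mu,\nu)$ is the least value of $\int|u-y|^2\,d\alpha(u,y)$ among measures $\alpha$ whose first marginal is at most $\mu$ and whose second marginal is $\nu$. The two problems have the same value. It is finite if $m<\bar m$, since compactly supported competitors then exist. It is also finite for $m=\bar m$ if the $\mu_j$ have finite second moments.

If $0<m<\mass{\mu_\wedge}$ and some $\mu_j$ has no atoms, then $\mu_\wedge$ has many submeasures of mass $m$. Each is a partial barycenter of cost zero, so uniqueness fails. We therefore say that $(\mu_1,\dots,\mu_N)$ has the \emph{uniqueness property} if \eqref{MM} and \eqref{BC} each have exactly one minimizer whenever
\[
\mass{\mu_\wedge}\leq m\leq\bar m\quad\text{and}\quad C(m)<\infty.
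\]

For two absolutely continuous marginals, uniqueness was proved by Caffarelli and McCann \cite{CM10} when the supports are separated, and by Figalli \cite{Fig10} in the whole of this range. Kitagawa and Pass introduced the problems with $N$ marginals. Their main theorem \cite[Theorem 1.2 and Corollary 1.3]{KP15} is that the uniqueness property holds if \emph{every} $\mu_j$ is absolutely continuous and has finite second moment. Later work has treated equivalent formulations and numerical methods \cite{LNNPH22,CMN26}, but we know of none that weakens this hypothesis.

When all the mass is transported, much less is required. By results of Gangbo and \'Swi\c{e}ch \cite{GS98} and of Agueh and Carlier \cite{AC11}, which extend the Brenier--McCann theorem \cite{Bre91,McC95}, the optimal plan and the barycenter are unique as soon as \emph{one} marginal is absolutely continuous. One would expect the same for partial transport. We show that this is false when $n\geq2$ and $N\geq3$, and that the correct condition is a count of dimensions.

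We need some terminology. A \emph{c-c hypersurface} is a set which, in suitable orthonormal coordinates, is the graph of the difference of two convex functions on $\R^{n-1}$ (a point, if $n=1$). A set is \emph{thin} if countably many c-c hypersurfaces cover it. A measure is \emph{regular} if it vanishes on every c-c hypersurface. Thin sets are Lebesgue null, so absolutely continuous measures are regular. By choosing a thin Borel set of maximal measure, we can split any measure uniquely as $\mu=\mu^r+\mu^s$, where $\mu^r$ is regular and $\mu^s$ is concentrated on a thin set.

A set $\Sigma$ is \emph{purely $\ell$-unrectifiable} if $\HH^\ell(\Sigma\cap f(\R^\ell))=0$ for all Lipschitz maps $f:\R^\ell\to\R^n$. Define the \emph{singular dimension} $d(\mu)$ to be the least integer $d\geq0$ such that $\mu^s$ is concentrated on a purely $(d+1)$-unrectifiable Borel set. Every measure satisfies $0\leq d(\mu)\leq n-1$. Moreover, $d(\mu)\leq d$ whenever $\mu$ is the sum of an absolutely continuous measure and a measure concentrated on an $\HH^{d+1}$-null set.

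\begin{thm}[Uniqueness]\label{thm:main}
Suppose that $\mu_1$ is absolutely continuous and that
\begin{equation}\label{eq:count}
d(\mu_2)+\dots+d(\mu_N)\leq n-1.
\end{equation}
Then $(\mu_1,\dots,\mu_N)$ has the uniqueness property. Furthermore, $C$ is strictly convex on the part of $[\mass{\mu_\wedge},\bar m]$ where it is finite.
\end{thm}

The theorem applies in each of the following situations:
\begin{itemize}
\item $N-1$ marginals are absolutely continuous and the last is arbitrary;
\item $n=1$, one marginal is absolutely continuous, and the others are arbitrary;
\item one marginal is absolutely continuous and the others are discrete or, more generally, concentrated on sets of zero length.
\end{itemize}
The strict convexity was suggested in the introduction of \cite{KP15} as a possible route to uniqueness, where it is also explained why Figalli's proof of it does not extend directly.

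The bound \eqref{eq:count} is optimal for every list of dimensions. In fact, we can decide the question for any prescribed absolutely continuous marginals.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $1\leq k\leq N$. Fix nonzero absolutely continuous measures $\mu_1,\dots,\mu_k$ and integers $d_{k+1},\dots,d_N\in\{0,\dots,n-1\}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The uniqueness property holds for all $\mu_{k+1},\dots,\mu_N$ with $d(\mu_j)\leq d_j$.
\item Either $d_{k+1}+\dots+d_N\leq n-1$, or $\mu_1\wedge\dots\wedge\mu_k=0$.
\end{enumerate}
If {\rm(ii)} fails, there is a counterexample to {\rm(i)} with $0=\mass{\mu_\wedge}<m<\bar m$.
\end{thm}

Thus for $n\geq 2$, having $N-2$ absolutely continuous marginals does not guarantee uniqueness. In $\R^3$, two of the marginals may live on curves, but one on a curve and one on a surface can destroy uniqueness. Theorem \ref{thm:sharp} is a statement about classes of marginals: a particular tuple violating \eqref{eq:count} may still have the uniqueness property, and we do not characterize such tuples.

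In several cases no marginal needs to be absolutely continuous.

\begin{thm}[Regular marginals]\label{thm:regular}
The conclusions of Theorem \ref{thm:main} hold if $\mu_1$ is regular and either
\begin{enumerate}[\rm(a)]
\item all but at most one of the measures $\mu_j^s$ are purely atomic (or zero), or
\item the regular marginals have no common mass: $\bigwedge\{\mu_j:\mu_j\text{ regular}\}=0$.
\end{enumerate}
In particular, they hold if $N-1$ of the marginals are regular. Conversely, if $\mu$ is not regular, there is a measure $\mu_N$ such that $(\mu,\dots,\mu,\mu_N)$ does not have the uniqueness property.
\end{thm}

The last two assertions are a partial transport counterpart of Gigli's theorem \cite{Gig11} that the regular measures are exactly those for which the Brenier--McCann theorem holds with every target. Theorem \ref{thm:general} below extends the uniqueness results to other costs and to manifolds.

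\subsection{Interpretation of the dimension condition}
In the economic model of \cite{KP15}, $\mu_j$ describes the mines producing the $j$th resource, and $\nu$ the factories to be built. If the first resource is available in excess throughout a region, factories there draw it on the spot, and it has no influence on their placement. The other resources must then determine $\nu$. Mines along a $d$-dimensional set, such as a river or a coast, only constrain a $d$-dimensional image of $\nu$. Once these dimensions add up to $n$, the factories can fill a set of positive volume, and may be rearranged inside it without changing any of those images.

\subsection{Organization of the paper}
Section \ref{sec:connection} relates the two problems for arbitrary marginals. The uniqueness statements are proved in Section \ref{sec:unique}, and the counterexamples are constructed in Section \ref{sec:counter}. Section \ref{sec:general} treats general costs. The proofs of two geometric lemmas are deferred to Appendix \ref{app}.

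\section{Partial transport and partial barycenters for arbitrary marginals}\label{sec:connection}
We treat both problems at once by keeping the barycenter as an extra variable. Set
\[
\Phi(x,y):=\sum_{j=1}^N|x_j-y|^2=c(x)+N|y-A(x)|^2 .
\]
A \emph{plan} is a measure $\gamma$ on $(\R^n)^N\times\R^n$, of any mass, whose $x_j$-marginal is at most $\mu_j$ for each $j$. Consider the problem
\begin{equation}\label{L}\tag{$\mathrm{L}_m$}
\inf\Big\{\int\Phi\,d\gamma:\ \gamma\text{ a plan},\ \mass{\gamma}=m\Big\}.
\end{equation}
The next statement follows the familiar pattern of \cite{CE10,AC11} and \cite[Proposition 1.1]{KP15}.

\begin{prop}\label{prop:lift}
Problems \eqref{MM}, \eqref{BC} and \eqref{L} have the same value. If it is finite, it is attained. The minimizers of \eqref{MM} and \eqref{BC} are then, respectively, the $x$-marginals and the $y$-marginals of the minimizers of \eqref{L}.
\end{prop}
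\begin{proof}
The $x$-marginal and the $y$-marginal of a plan of mass $m$ are competitors in \eqref{MM} and \eqref{BC}, with no larger cost. Conversely, a competitor $\sigma$ in \eqref{MM} is the $x$-marginal of the plan $(\Id,A)_\#\sigma$, which has the same cost.

The competitors in \eqref{MM} form a tight and weakly closed set, and $c$ is continuous and nonnegative, so the infimum there is attained. For the same reason each $\mathcal T(\mu_j,\nu)$ is attained. Gluing $N$ such optimal couplings along $\nu$ gives a plan with $y$-marginal $\nu$ and cost $\sum_j\mathcal T(\mu_j,\nu)$. All the assertions follow.
\end{proof}

From now on, minimizers are understood to have finite cost. To a minimizer $\gamma$ of \eqref{L} we attach
\[
\Gamma:=\spt\gamma,\qquad \omega_j:=\mu_j-(\pi_j)_\#\gamma,\qquad Z_j:=\spt\omega_j .
\]
Thus $\omega_j$ is the unused part of $\mu_j$. We write $K$ for the projection of $\Gamma$ onto the variable $y$; it is $\sigma$-compact. The only way we use optimality is through the following form of cyclical monotonicity, which allows unused mass to be brought in.

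\begin{lem}\label{lem:exchange}
Let $(x^a,y^a)\in\Gamma$ for $a=1,\dots,r$, and let $\theta_1,\dots,\theta_N$ be permutations of $\{1,\dots,r\}$. Let $(\tilde x^a,\tilde y^a)$ be points such that, for every $a$ and $j$,
\[
\tilde x^a_j=x_j^{\theta_j(a)}\quad\text{or}\quad\tilde x_j^a\in Z_j,
\]
the $\tilde y^a$ being arbitrary. Then $\sum_a\Phi(x^a,y^a)\leq\sum_a\Phi(\tilde x^a,\tilde y^a)$.
\end{lem}
\begin{proof}
Suppose the opposite strict inequality holds. It persists when all the points move within sufficiently small balls. Let $\gamma^a$ be the normalized restriction of $\gamma$ to such a ball about $(x^a,y^a)$, and let $(X^a,Y^a)$ be a random point with law $\gamma^a$. If $\tilde x_j^a=x_j^{\theta_j(a)}$, set $\tilde X_j^a:=X_j^{\theta_j(a)}$. Otherwise, let the law of $\tilde X_j^a$ be the normalized restriction of $\omega_j$ to a small ball about $\tilde x_j^a$. Denote by $\tilde\gamma^a$ the law of $(\tilde X^a,\tilde y^a)$. For some constant $\Lambda$,
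\[
\sum_a\gamma^a\leq\Lambda\gamma,\qquad \sum_a(\pi_j)_\#\tilde\gamma^a\leq\sum_a(\pi_j)_\#\gamma^a+\Lambda\omega_j .
\]
Hence $\gamma+\Lambda^{-1}\sum_a(\tilde\gamma^a-\gamma^a)$ is a plan of mass $m$. Its cost is smaller than that of $\gamma$, a contradiction.
\end{proof}

\begin{lem}\label{lem:graph}
We have $y=A(x)$ on $\Gamma$, and there are $N$-Lipschitz maps $S_j:K\to\R^n$ such that
\[
\Gamma=\{(S_1(y),\dots,S_N(y),y):y\in K\}.
\]
\end{lem}
\begin{proof}
Lemma \ref{lem:exchange} with $r=1$ and $\tilde x=x$ shows that $y$ minimizes $\Phi(x,\cdot)$ for $(x,y)\in\Gamma$. So $y=A(x)$.

Now take $(x,y),(x',y')\in\Gamma$ and let $w:=x_j'-x_j$. Exchanging the $j$th coordinates of $x$ and $x'$ moves the averages to $y+w/N$ and $y'-w/N$. Since $c(x)=\sum_i|x_i|^2-N|A(x)|^2$, Lemma \ref{lem:exchange} gives
\[
|y+w/N|^2+|y'-w/N|^2\leq|y|^2+|y'|^2 .
\]
This says $|w|^2\leq N\langle w,y'-y\rangle$, whence $|x_j'-x_j|\leq N|y'-y|$.
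\end{proof}

\begin{cor}\label{cor:equiv}
If $C(m)<\infty$, the minimizers of \eqref{MM}, \eqref{BC} and \eqref{L} are in bijection.
\end{cor}
\begin{proof}
Two minimizers of \eqref{L} are both concentrated on the support of their average, which is again a minimizer. By Lemma \ref{lem:graph}, this support is a graph over $x$ and also over $y$. So the two coincide if their $x$-marginals or their $y$-marginals do. Now apply Proposition \ref{prop:lift}.
\end{proof}

\section{Uniqueness under the dimension condition}\label{sec:unique}
\subsection{Outline of the proof}
We show that a minimizer cannot be the midpoint of two distinct plans.
\begin{enumerate}[(I)]
\item The graph of each $S_j$ stays cyclically monotone when we adjoin the diagonal over $Z_j$. Hence, outside a thin set $E_j$, the point $x_j$ determines $y$, and $x_j=y$ if $x_j\in Z_j$.
\item Suppose the minimizer is the midpoint of two plans. Where they differ, each coordinate must either lie in $E_j$ or satisfy $x_j=y\in Z_j$.
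\item The second alternative cannot hold for all $j$ at once, because $m\geq\mass{\mu_\wedge}$. So $y$ is the average of the coordinates lying in thin sets.
\item Since $x_1=y$, this happens on a set of positive volume. Differentiating there writes the identity matrix as a sum of matrices of ranks at most $d(\mu_j)$, which contradicts \eqref{eq:count}.
\end{enumerate}
Adjoining a diagonal in (I) is an idea of Figalli \cite[Proposition 2.4]{Fig10}. Its direct multi-marginal analogue is false \cite[Remark 4.2]{KP15}. As in \cite{KP15}, we instead compare one marginal at a time with the barycenter.

\subsection{Two preliminary lemmas}
Let $\gamma$ be a minimizer of \eqref{L}, and define
\[
\Gamma_j:=\{(S_j(y),y):y\in K\}\cup\{(z,z):z\in Z_j\}.
\]
Call $v$ a \emph{partner} of $u$ if $(u,v)\in\Gamma_j$.

\begin{lem}\label{lem:partner}
For all $(u^1,v^1),\dots,(u^q,v^q)\in\Gamma_j$ and every permutation $\theta$,
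\begin{equation}\label{eq:cyc}
\sum_{a=1}^q|u^a-v^a|^2\leq\sum_{a=1}^q|u^{\theta(a)}-v^a|^2 .
\end{equation}
Consequently there is a thin Borel set $E_j$ such that each $u\notin E_j$ has at most one partner.
\end{lem}
\begin{proof}
Order the pairs so that for $a\leq r$ we have $(u^a,v^a)=(x_j^a,y^a)$ with $(x^a,y^a)\in\Gamma$, while $u^a=v^a\in Z_j$ for $a>r$. For $a\leq r$, let $\tilde x^a$ be $x^a$ with its $j$th coordinate replaced by $u^{\theta(a)}$, and let $\tilde y^a:=y^a$. The restriction of $\theta$ to $\{a\leq r:\theta(a)\leq r\}$ extends to a permutation of $\{1,\dots,r\}$, so Lemma \ref{lem:exchange} applies. It gives \eqref{eq:cyc} with both sums restricted to $a\leq r$. The remaining terms vanish on the left and are nonnegative on the right.

Thus $\Gamma_j$ is cyclically monotone. For each integer $R$, Rockafellar's construction \cite[Theorem 24.8]{Roc70} places $\Gamma_j\cap\{|v|\leq R\}$ in the subdifferential of an $R$-Lipschitz convex function on $\R^n$. A point with two partners is a point of non-differentiability of one of these functions. By Zaj\'\i\v cek's theorem \cite{Zaj79}, the non-differentiability set of a convex function on $\R^n$ is thin.
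\end{proof}

The second lemma is a standard consequence of the area formula; see Appendix \ref{app}.

\begin{lem}\label{lem:rank}
Let $f:\R^n\to\R^n$ be Lipschitz, let $W\subset\R^n$ be a Borel set, and let $1\leq\ell\leq n$. If $f(W)$ is purely $\ell$-unrectifiable, then $\rank Df\leq\ell-1$ Lebesgue almost everywhere on $W$.
\end{lem}

\subsection{Where two minimizers can differ}
The following proposition makes no assumption on the marginals.

\begin{prop}\label{prop:structure}
Let $m\geq\mass{\mu_\wedge}$. Suppose a minimizer $\gamma$ of \eqref{L} equals $\frac12(\gamma^0+\gamma^1)$ for two distinct plans $\gamma^0,\gamma^1$, not necessarily of mass $m$. Then there are a nonempty set $J\subset\{1,\dots,N\}$ and a nonzero measure $\zeta$ on $K$ such that:
\begin{enumerate}[\rm(i)]
\item for $j\in J$, we have $(S_j)_\#\zeta\leq\mu_j|_{E_j}$;
\item for $j\notin J$, we have $S_j(y)=y$ for $\zeta$-a.e.\ $y$, and $\zeta\leq\mu_j$.
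\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu,\nu^0,\nu^1$ be the $y$-marginals of $\gamma,\gamma^0,\gamma^1$. All three plans are concentrated on $\Gamma$, so each is the image of its $y$-marginal under $(S_1,\dots,S_N,\Id)$. Hence the signed measure $\eta:=\frac12(\nu^1-\nu^0)$ is nonzero, and $|\eta|\leq\nu$. From $(S_j)_\#(\nu\pm\eta)\leq\mu_j$ we get
\begin{equation}\label{eq:slack}
-\omega_j\leq(S_j)_\#\eta\leq\omega_j .
\end{equation}

Fix $j$, and let $B\subset K$ be a compact set with $S_j(B)$ disjoint from $E_j\cup Z_j$. The set $S_j(B)$ is $\sigma$-compact, being a projection of the closed set $\Gamma\cap\{y\in B\}$. Each of its points has only one partner, so $B=S_j^{-1}(S_j(B))$. Since $\omega_j(S_j(B))=0$, \eqref{eq:slack} yields $\eta(B)=0$. By inner regularity, $S_j(y)\in E_j\cup Z_j$ for $|\eta|$-a.e.\ $y$. If $S_j(y)\in Z_j\setminus E_j$, then both $y$ and $S_j(y)$ are partners of $S_j(y)$, so they are equal. We have shown that, for $|\eta|$-a.e.\ $y$ and every $j$,
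\begin{equation}\label{eq:alternative}
S_j(y)\in E_j\qquad\text{or}\qquad S_j(y)=y\in Z_j .
\end{equation}

Partition $K$ into finitely many Borel sets according to the value of $J(y):=\{j:S_j(y)\in E_j\}$. Choose $J$ so that the restriction $\zeta$ of $|\eta|$ to $\{J(y)=J\}$ is nonzero. Properties (i) and (ii) follow from \eqref{eq:alternative} and from $(S_j)_\#\zeta\leq(S_j)_\#\nu\leq\mu_j$.

It remains to exclude $J=\emptyset$. In that case \eqref{eq:alternative} provides a point $z\in Z_1\cap\dots\cap Z_N$. Lemma \ref{lem:exchange}, with $r=1$, $\tilde x=(z,\dots,z)$ and $\tilde y=z$, shows that $\Phi=0$ on $\Gamma$. Then every $S_j$ is the identity, so $\nu^0\leq\mu_\wedge$ and $\nu^1\leq\mu_\wedge$. As $\mass{\nu^0}+\mass{\nu^1}=2m\geq2\mass{\mu_\wedge}$, both measures equal $\mu_\wedge$. This contradicts $\eta\neq0$.
\end{proof}

\subsection{Proof of uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:main} and of the direct part of Theorem \ref{thm:regular}]
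It is enough to show that the situation of Proposition \ref{prop:structure} cannot occur. Indeed, the average of two distinct minimizers of \eqref{L} is a minimizer, so uniqueness then follows from Corollary \ref{cor:equiv}. The function $C$ is convex, because averages of plans are plans. If it were finite and affine on an interval $[m_0,m_1]$ with $\mass{\mu_\wedge}\leq m_0<m_1$, the average of minimizers of masses $m_0$ and $m_1$ would be a minimizer of mass $\frac12(m_0+m_1)$. So strict convexity follows as well.

Suppose, then, that $J$ and $\zeta$ are as in Proposition \ref{prop:structure}. For $j\in J$, the nonzero measure $(S_j)_\#\zeta$ is dominated by $\mu_j|_{E_j}\leq\mu_j^s$. Hence $J$ contains no index of a regular marginal, and $\zeta$ is dominated by every regular marginal. This is already a contradiction in case (b) of Theorem \ref{thm:regular}.

In the other cases we use that $\zeta\leq\mu_1$. Since $\sum_{j=1}^NS_j(y)=Ny$ on $K$, property (ii) gives
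\begin{equation}\label{eq:average}
\sum_{j\in J}S_j(y)=|J|\,y\qquad\text{for $\zeta$-a.e.\ }y.
\end{equation}
Moreover, if $\mu_j^s$ is concentrated on a Borel set $\Sigma_j$ and $j\in J$, then $S_j(y)\in\Sigma_j$ for $\zeta$-a.e.\ $y$.

In case (a) of Theorem \ref{thm:regular}, take all the $\Sigma_j$ thin, and all but one of them countable. By \eqref{eq:average}, $\zeta$ is concentrated on $|J|^{-1}\sum_{j\in J}\Sigma_j$. This set is a countable union of translated and dilated thin sets, so it is thin. As $0\neq\zeta\leq\mu_1$, this contradicts the regularity of $\mu_1$.

In the setting of Theorem \ref{thm:main}, take $\Sigma_j$ purely $(d(\mu_j)+1)$-unrectifiable. Since $\zeta$ is nonzero and absolutely continuous, there is a Borel set $W\subset K$ of positive Lebesgue measure on which \eqref{eq:average} holds, and such that $S_j(W)\subset\Sigma_j$ for all $j\in J$. Extend the $S_j$ to Lipschitz maps on $\R^n$. Differentiating \eqref{eq:average} at density points of $W$ gives $\sum_{j\in J}DS_j=|J|\Id$ almost everywhere on $W$. By Lemma \ref{lem:rank}, at almost every point of $W$,
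\[
n\leq\sum_{j\in J}\rank DS_j\leq\sum_{j\in J}d(\mu_j)\leq n-1,
\]
which is absurd.
\end{proof}

\begin{rmk}
If $\mu_1$ is regular and the other marginals are arbitrary, \eqref{eq:alternative} with $j=1$ still shows that all minimizers of \eqref{MM} agree on the set $\{x_1\neq A(x)\}$. So uniqueness can fail only in the part of the plan where the first resource is not moved.
\end{rmk}

\section{Failure of uniqueness}\label{sec:counter}
\subsection{The dimension bound is optimal}
Let $k<N$ and $L:=N-k$. Suppose that $\R^n=V_{k+1}\oplus\dots\oplus V_N$ is an orthogonal splitting, in which some summands may be $\{0\}$, and let $P_j$ be the orthogonal projection onto $V_j$. If $x_j\in V_j$ for all $j>k$, then
\begin{equation}\label{eq:split}
\begin{aligned}
\Phi(x,y)&=\sum_{i\leq k}|x_i-y|^2+L\Big|y-\frac1L\sum_{j>k}x_j\Big|^2+\Big(1-\frac1L\Big)\sum_{j>k}|x_j|^2\\
&\geq\Big(1-\frac1L\Big)\sum_{j>k}|x_j|^2 .
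\end{aligned}
\end{equation}
Equality holds when $x_i=y$ for $i\leq k$ and $x_j=LP_jy$ for $j>k$. The integral of the lower bound depends only on the individual marginals of a plan. This proves the following test.

\begin{lem}\label{lem:test}
Suppose that $\mu_j$ is concentrated on $V_j$ for each $j>k$. Let $\nu\leq\mu_1\wedge\dots\wedge\mu_k$ have mass $m$ and bounded support. If, for each $j>k$, the measure $(LP_j)_\#\nu$ is a submeasure of $\mu_j$ with the least second moment among those of mass $m$, then $\nu$ minimizes \eqref{BC}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
That (ii) implies (i) follows from Theorem \ref{thm:main} and Theorem \ref{thm:regular}(b).

Suppose that $\sum_{j>k}d_j\geq n$ and $\rho:=\mu_1\wedge\dots\wedge\mu_k\neq0$. Choose a splitting as above with $\dim V_j\leq d_j$. Since $d_j\leq n-1$, at least two summands are nontrivial, say $V_{N-1}$ and $V_N$.

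There are $\eps>0$ and a bounded Borel set $G$ of positive Lebesgue measure on which the density of $\rho$ is at least $2\eps$. By continuity of translations in $L^1$, for small nonzero $a\in V_{N-1}$ and $b\in V_N$ the set
\[
G\cap(G-a)\cap(G-b)\cap(G-a-b)
\]
has positive measure. Let $B$ be a Borel subset of it with positive measure and diameter less than $\min\{|a|,|b|\}$. Then $B$, $B+a$, $B+b$ and $B+a+b$ are disjoint subsets of $G$. Define
\[
\nu^0:=\eps(\mathbf 1_B+\mathbf 1_{B+a+b})\,dy,\qquad\nu^1:=\eps(\mathbf 1_{B+a}+\mathbf 1_{B+b})\,dy .
\]
These measures are distinct, have the same mass $m>0$, and are at most $\rho/2$. For each $j>k$, one of $P_ja$ and $P_jb$ vanishes, so
\[
\lambda_j:=(LP_j)_\#\nu^0=(LP_j)_\#\nu^1 .
\]

Put $\mu_j:=\lambda_j+\delta_{z_j}$, where $z_j\in V_j$ satisfies $|z_j|\geq|z|$ for all $z\in\spt\lambda_j$. Then $\lambda_j$ has the least second moment among the submeasures of $\mu_j$ of mass $m$. By Lemma \ref{lem:test}, both $\nu^0$ and $\nu^1$ minimize \eqref{BC}, and by Corollary \ref{cor:equiv} uniqueness fails in \eqref{MM} too. Finally, $d(\mu_j)\leq\dim V_j\leq d_j$ and $m<\bar m$. Also $\mu_\wedge=0$, because $\mu_1$ and $\mu_N$ are mutually singular.
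\end{proof}

The failure need not be confined to special values of $m$.

\begin{ex}
Let $n=2$ and $N=3$. Let $\mu_1$ have density $2/|y|$ on the unit disc, and let $\mu_2,\mu_3$ be length measure on $[-1,1]\times\{0\}$ and $\{0\}\times[-1,1]$. Then $\mu_\wedge=0$ and $\bar m=2$. Fix any $m\in(0,2]$. On the square $[-m/4,m/4]^2$ the density of $\mu_1$ is at least $4\sqrt2/m$. For $|t|\leq\sqrt2-1$, consider the measure on this square with density
\[
\frac4m\big(1+t\sgn(y_1y_2)\big).
\]
Its images under $2P_2$ and $2P_3$ are length measure on the central segments of length $m$. By Lemma \ref{lem:test}, each of these measures is a partial barycenter. So uniqueness fails for \emph{every} $m\in(0,\bar m]$.
\end{ex}

\subsection{The regularity assumptions are needed}
In Theorem \ref{thm:main}, it is not enough for $\mu_1$ to be regular.

\begin{ex}
Let $n=2$, $N=3$, and let $\kappa$ be the uniform probability measure on the middle-thirds Cantor set. Let $\mu_2,\mu_3$ be copies of $\kappa$ on the two coordinate axes, so that $d(\mu_2)=d(\mu_3)=0$. Let $\nu$ be the image of $\kappa\otimes\kappa$ under $y\mapsto y/2$, and put $\mu_1:=2\nu$. The $\mu_1$-measure of a ball of radius $r$ is $O(r^{\log4/\log3})$. Hence $\mu_1$ vanishes on sets of $\sigma$-finite length, and so it is regular. Here $\mu_\wedge=0$ and $\bar m=1$. With $f(t):=\sgn(t-\frac14)$, Lemma \ref{lem:test} shows that both $\nu$ and $(1+f(y_1)f(y_2))\nu$ are partial barycenters of mass $1$.
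\end{ex}

For the converse in Theorem \ref{thm:regular} we use a lemma about nearest points, proved in Appendix \ref{app}. The relation between such points and c-c hypersurfaces goes back to Zaj\'\i\v cek \cite{Zaj83}, and we claim no novelty for the lemma.

\begin{lem}\label{lem:medial}
If $\mu$ is not regular, there is a closed set $F$ with bounded complement such that the points having at least two nearest points in $F$ form a set of positive $\mu$-measure.
\end{lem}

\begin{proof}[Proof of the converse part of Theorem \ref{thm:regular}]
Let $T_0(z)$ and $T_1(z)$ be the lexicographically first and last nearest points to $z$ in $F$. These are Borel maps, and they differ on a set of positive $\mu$-measure. Put
\[
\mu_N:=(T_0)_\#\mu+(T_1)_\#\mu,\qquad m:=\mass{\mu}=\bar m.
\]
Any competitor $\sigma$ in \eqref{MM} has its first $N-1$ marginals equal to $\mu$, and $x_N\in F$ for $\sigma$-a.e.\ $x$. Therefore
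\[
\int c\,d\sigma\geq\frac1N\sum_{j<N}\int|x_j-x_N|^2\,d\sigma\geq\frac{N-1}N\int\dist(z,F)^2\,d\mu(z).
\]
The right side is finite, since $\dist(\cdot,F)$ is bounded. It is attained by the two distinct competitors $(\Id,\dots,\Id,T_i)_\#\mu$, $i=0,1$.
\end{proof}

\section{General costs and manifolds}\label{sec:general}
Let $M$ be a smooth $n$-dimensional manifold without boundary, for instance an open subset of $\R^n$, and let the $\mu_j$ be measures on $M$. Replace $|x_j-y|^2$ by continuous functions $c_j:M\times M\to[0,\infty)$, so that now
\[
\Phi(x,y)=\sum_{j=1}^Nc_j(x_j,y),\qquad c(x)=\inf_{y\in M}\Phi(x,y),
\]
and $\mathcal T(\mu_j,\nu)$ is defined using $c_j$. A covector $p$ is a \emph{supergradient} of $f$ at $u$ if, in a chart, $f(u')\leq f(u)+\langle p,u'-u\rangle+o(|u'-u|)$. A supergradient at a minimum point must vanish. By a \emph{Lipschitz hypersurface} we mean a Borel set which, in some chart, lies on the graph of a Lipschitz function of $n-1$ variables. We consider the following conditions.
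\begin{description}
\item[{[G1]}] $c_j(u,y)=0$ if and only if $u=y$, and the infimum defining $c(x)$ is attained for every $x$.
\item[{[G2]}] For all $(u,y)$ one can choose supergradients $p_j(u,y)$ of $c_j(\cdot,y)$ at $u$, and $q_j(u,y)$ of $c_j(u,\cdot)$ at $y$, in such a way that $y\mapsto p_j(u,y)$ and $u\mapsto q_j(u,y)$ are injective.
\item[{[G3]}] Off the diagonal, $c_j$ is $C^2$ and $D^2_{uy}c_j$ is nonsingular. For every nonempty $J\subset\{1,\dots,N\}$, the function $\sum_{j\in J}c_j(x_j,\cdot)$ has nonsingular Hessian at each of its critical points outside $\{x_j:j\in J\}$.
\end{description}

\begin{thm}\label{thm:general}
Assume {\rm[G1]} and {\rm[G2]}, and let $\mass{\mu_\wedge}\leq m\leq\bar m$ with $C(m)<\infty$. Suppose that either
\begin{enumerate}[\rm(a)]
\item $\mu_1,\dots,\mu_{N-1}$ vanish on Lipschitz hypersurfaces; or
\item {\rm[G3]} holds, $\mu_1$ is absolutely continuous, and for $j\geq2$ the Lebesgue singular part of $\mu_j$ is concentrated on a purely $(d_j+1)$-unrectifiable Borel set, where the integers $d_j\geq0$ satisfy $\sum_{j\geq2}d_j\leq n-1$.
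\end{enumerate}
Then \eqref{MM} and \eqref{BC} each have at most one minimizer, and exactly one if $c$ is continuous.
\end{thm}

For costs on a common domain, part (a) strengthens the uniqueness statement in \cite[Theorem 5.1]{KP15}. One marginal is arbitrary, the supports need not be compact, no second derivatives of the costs are required, and the minimizing $y$ need not be unique.

Part (a) applies on any complete connected Riemannian manifold to $c_j=h_j(\dist)$, where $h_j\in C^1([0,\infty))$ is strictly convex and $h_j(0)=h_j'(0)=0$. Indeed, $\Phi(x,\cdot)$ is coercive, locally uniformly in $x$, so [G1] holds and $c$ is continuous. For [G2], let $v$ be the unit initial velocity of a minimizing geodesic from $u$ to $y\neq u$. Then $-h_j'(\dist(u,y))\,v$ is a supergradient, and it determines $y$. At $y=u$ the supergradient is $0$.

Part (b) applies to $c_j=w_j\dist^p$, for all $w_j>0$ and $1<p<\infty$, on $\R^n$ and on Cartan--Hadamard manifolds. There $D^2_{uy}c_j$ is nonsingular and $D^2_{yy}c_j$ is positive definite off the diagonal. For barycenters with such costs when all the mass is transported, see \cite{KiP15,BFR24}.

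\begin{proof}[Proof of Theorem \ref{thm:general}]
The set $\{(x,y):\Phi(x,y)=c(x)\}$ is closed and projects onto $M^N$, so it contains the graph of a Borel map. With this map in place of $A$, the proof of Proposition \ref{prop:lift} is unchanged, except that existence uses the continuity of $c$. It therefore suffices to show that \eqref{L} has at most one minimizer.

Lemma \ref{lem:exchange}, and inequality \eqref{eq:cyc} with $c_j$ in place of the squared distance, use only that $c_j$ is continuous, nonnegative and zero on the diagonal. In Steps 1 and 2 we recover the other two ingredients of Proposition \ref{prop:structure}.

\emph{Step 1: $\Gamma$ is a graph over $y$.} This is the argument of Kim and Pass \cite{KiP15}. If $(x,y)\in\Gamma$, then $y$ minimizes $\Phi(x,\cdot)$ by Lemma \ref{lem:exchange}, so
\begin{equation}\label{eq:foc}
\sum_{i=1}^Nq_i(x_i,y)=0 .
\end{equation}
Suppose also $(x',y)\in\Gamma$, and let $\tilde x,\tilde x'$ be obtained from $x,x'$ by exchanging the $j$th coordinates. By Lemma \ref{lem:exchange}, for every $\tilde y$,
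\[
\Phi(\tilde x,y)+\Phi(\tilde x',y)=\Phi(x,y)+\Phi(x',y)\leq\Phi(\tilde x,\tilde y)+\Phi(\tilde x',y).
\]
So $y$ minimizes $\Phi(\tilde x,\cdot)$, and \eqref{eq:foc} holds for $\tilde x$ as well. Subtracting gives $q_j(x_j',y)=q_j(x_j,y)$, that is, $x_j'=x_j$. This defines maps $S_j:K\to M$. They are Borel, because preimages of closed sets are $\sigma$-compact.

\emph{Step 2: points with two partners lie on countably many Lipschitz hypersurfaces.} We use a standard cone argument in a fixed chart. Let $u$ have partners $y_1\neq y_2$, so that $p_j(u,y_1)\neq p_j(u,y_2)$. We can then choose rational vectors $a_1\neq a_2$ and a rational $\delta>0$ such that, with $\eps:=|a_1-a_2|/10$,
\[
c_j(u',y_i)\leq c_j(u,y_i)+\langle a_i,u'-u\rangle+\eps|u'-u|\qquad(|u'-u|<\delta,\ i=1,2).
\]
Suppose that $u'$, with partners $y_1',y_2'$, has the same data $(a_1,a_2,\delta)$, and that $|u'-u|<\delta$. Then \eqref{eq:cyc}, applied to $(u,y_1)$ and $(u',y_2')$, gives
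\[
0\leq c_j(u',y_1)-c_j(u,y_1)+c_j(u,y_2')-c_j(u',y_2')\leq\langle a_1-a_2,u'-u\rangle+2\eps|u'-u|.
\]
By symmetry, $|\langle a_1-a_2,u'-u\rangle|\leq\frac15|a_1-a_2|\,|u'-u|$. So any set of diameter less than $\delta$, all of whose points have these data, lies on a Lipschitz graph over $(a_1-a_2)^\perp$. This proves the claim. Let $E_j$ be the union of the resulting hypersurfaces.

\emph{Step 3: part {\rm(a)}.} Suppose there are two minimizers. The proof of Proposition \ref{prop:structure} applies word for word to their average, and produces $J$ and $\zeta$. In both (a) and (b) we have $1\notin J$, so $\zeta\leq\mu_1$ and $\zeta(E_j)=0$ for all $j$. For $j\in J$ and $\zeta$-a.e.\ $y$ we have $S_j(y)\in E_j$, and hence $S_j(y)\neq y$. Since $q_i(y,y)=0$ for all $i$, \eqref{eq:foc} reduces to
\begin{equation}\label{eq:focJ}
\sum_{j\in J}q_j(S_j(y),y)=0\qquad\text{for $\zeta$-a.e.\ }y.
\end{equation}
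In case (a), necessarily $J=\{N\}$. Then $q_N(S_N(y),y)=0=q_N(y,y)$, so $S_N(y)=y$, a contradiction.

\emph{Step 4: part {\rm(b)}.} There is a Borel set $W\subset K$ of positive Lebesgue measure on which \eqref{eq:focJ} holds and such that, for $j\in J$, the map $S_j$ has no fixed point in $W$ and $S_j(W)$ is purely $(d_j+1)$-unrectifiable. We first shrink $W$, keeping its measure positive, so that each of these maps is Lipschitz. For this we use the change of variables of McCann, Pass and Warren \cite{MPW12}.

Fix $j\in J$. By [G3], we may assume that $(S_j(y),y)$ stays, for $y\in W$, in a product of coordinate balls on which $\|D^2_{uy}c_j+\Id\|\leq\frac12$. For two such points $(u,y)$ and $(u',y')$, inequality \eqref{eq:cyc} gives $\langle u'-u,y'-y\rangle\geq-\frac12|u'-u||y'-y|$. Hence
\[
|(u'+y')-(u+y)|^2\geq\tfrac12\big(|u'-u|^2+|y'-y|^2\big).
\]
So there is a Lipschitz map $\Psi:\R^n\to\R^n$ with $\Psi(S_j(y)+y)=y$ for $y\in W$. By the area formula, $\Psi$ sends the set where $D\Psi$ is singular or undefined to a null set. The complement of that set is a countable union of Borel sets on each of which $\Psi$ has a Lipschitz inverse \cite[3.2.2]{Fed69}. It follows that $S_j+\Id$, and hence $S_j$, is Lipschitz on a subset of $W$ of positive measure. We repeat this for each $j\in J$.

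Now extend these maps to Lipschitz maps in the charts, and differentiate \eqref{eq:focJ}. Almost everywhere on $W$,
\[
\sum_{j\in J}D^2_{yy}c_j(S_j(y),y)=-\sum_{j\in J}D^2_{yu}c_j(S_j(y),y)\,DS_j(y).
\]
The left side has rank $n$ by [G3]. By Lemma \ref{lem:rank}, the right side has rank at most $\sum_{j\in J}d_j\leq n-1$. This contradiction completes the proof.
\end{proof}

\appendix
\section{Proofs of the two geometric lemmas}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:rank}]
Suppose that $\rank Df\geq\ell$ on a subset of $W$ of positive measure. Then there are a coordinate $\ell$-plane $V$ and a Borel set $W'\subset W$ of positive measure on which $Df|_V$ is injective. By Fubini's theorem, $\HH^\ell(W'\cap(V+z))>0$ for some $z$. The restriction of $f$ to $V+z$ has positive $\ell$-dimensional Jacobian on this intersection. The area formula \cite[3.2.3]{Fed69} then gives $\HH^\ell\big(f(W'\cap(V+z))\big)>0$. Since this image lies in $f(W)\cap f(V+z)$, the set $f(W)$ is not purely $\ell$-unrectifiable.
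\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:medial}]
Write points of $\R^n$ as $u=(z,t)\in\R^{n-1}\times\R$. We may assume that $\mu(H)>0$, where $H=\{t=h_1(z)-h_2(z)\}$ and $h_1,h_2$ are convex. Choose Borel selections $\xi_i(z)\in\partial h_i(z)$. By countable additivity there are a vector $\xi$, a number $\beta$ and a bounded Borel set $Q\subset H$ with $\mu(Q)>0$ such that, on $Q$,
\[
|\xi_1(z)+\xi_2(z)-\xi|<\tfrac12,\qquad|g(u)|<\tfrac18,
\]
where $g(u):=h_1(z)+h_2(z)-\langle\xi,z\rangle-\beta$. For $u\in Q$ and $s\in[-1,1]$ put
\[
v_s(u):=\big((1-s)\xi_1(z)+(1+s)\xi_2(z)-\xi,\ s\big).
\]
The subgradient inequality for the convex function $(1-s)h_1+(1+s)h_2$ reads
\begin{equation}\label{eq:subgrad}
g(u')-g(u)\geq\langle v_s(u),u'-u\rangle\qquad(u,u'\in Q).
\end{equation}

Let $R(u):=(\frac12-2g(u))^{1/2}$, which lies in $(\frac12,1)$. Let $F$ be the complement of the union of the open balls with center $u$ and radius $R(u)$, for $u\in Q$. Then $F$ is closed, its complement is bounded, and $\dist(u,F)\geq R(u)$ on $Q$.

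Fix $u\in Q$. Since $|v_0(u)|<R(u)<|v_{\pm1}(u)|$, there are $s_-<0<s_+$ with $|v_{s_\pm}(u)|=R(u)$. For $v=v_{s_\pm}(u)$ and any $u'\in Q$, \eqref{eq:subgrad} gives
\[
|u+v-u'|^2\geq R(u)^2-2\langle v,u'-u\rangle\geq R(u)^2-2\big(g(u')-g(u)\big)=R(u')^2 .
\]
Thus $u+v_{s_+}(u)$ and $u+v_{s_-}(u)$ belong to $F$. They are distinct, and both are nearest points to $u$.
\end{proof}

\end{document}
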